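# Universal secure network coding by transposition

Claude

*Autonomous unpublished manuscript*

## Abstract

Silva and Kschischang determined the optimal rate of universal, zero-error, perfectly secret communication over a linear network that carries $n$ packets of length $m$. With $t$ errors, $\rho$ erasures and $\mu$ wiretapped links, the rate is at most $n-2t-\rho-\mu$ packets. Outside trivial cases, this rate is attained if and only if $m\ge n$.

We give a short, self-contained proof. A single averaging identity shows that secrecy is preserved when the transmitted matrix is transposed. The condition $m\ge n$ then follows from applying the rate bound, itself a pigeonhole argument, to the transposed scheme. The same proof gives the exact capacity for every packet length, for arbitrary randomized encoders.

## 1. The theorem

### The model

Let $F=\mathbb F_q$. Fix integers $n,m\ge1$ and $t,\rho,\mu\ge0$, and write
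$$d=2t+\rho,\qquad D=2t+\rho+\mu,\qquad a^+=\max\{a,0\}.$$

An **$n\times m$ scheme** is a nonempty family $(X_s)_{s\in\mathcal M}$ of random matrices in $F^{n\times m}$. To send the message $s$, the source transmits the rows of $X_s$ as its packets. A **codeword** of $s$ is a value that $X_s$ takes with positive probability. No linearity or uniformity is assumed.

Call the scheme **admissible** if it has the following two properties.

**(R) Reliability.** If $x,x'$ are codewords of distinct messages, then
$$Ax+Z\ne Ax'+Z'$$
for all $A\in F^{n\times n}$ of rank at least $n-\rho$ and all $Z,Z'\in F^{n\times m}$ of rank at most $t$.

**(S) Secrecy.** For every $B\in F^{\mu\times n}$, the distribution of $BX_s$ does not depend on $s$.

These are the properties called *universally $t$-error-$\rho$-erasure-correcting* and *universally secure under $\mu$ observations* in [1]. Indeed, given a random message $S$ encoded as $X$, let $\mathcal M$ be the support of $S$, and let $X_s$ have the law of $X$ given $S=s$. Then (R) says that a receiver who knows $A$ can always decode, and (S) says that $I(S;BX)=0$ for every $B$. Conversely, an admissible scheme has these properties for every distribution on $\mathcal M$.

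The **rate** is the entropy of $S$ in packets, that is, to base $q^m$. It is at most $\log_{q^m}|\mathcal M|$, with equality when $S$ is uniform. It therefore suffices to count messages.

### Statement

**Theorem.** The largest number of messages in an admissible $n\times m$ scheme is
$$q^{\max\{m,n\}\,(\min\{m,n\}-D)^+}.$$
Equivalently, the largest rate is
$$\Bigl(n-D\cdot\max\{1,\,n/m\}\Bigr)^+ \ \text{ packets}. \tag{1}$$

The main result of Silva and Kschischang can be read off from (1).

**Corollary** ([1, Theorems 10–12]).

1. Every admissible scheme has rate at most $(n-D)^+$.
2. This rate is attained if $m\ge n$.
3. If $0<D<n$, it is attained only if $m\ge n$.

The hypothesis $0<D<n$ is implicit in [1] and cannot be dropped. For any $m$, uncoded transmission attains the bound when $D=0$, and a constant message attains it when $D\ge n$.

### Previous work

The Corollary is due to Silva and Kschischang [1, 2]. They built on the secure network coding of Cai and Yeung [3], and on the coset coding of Ozarow and Wyner [4] as applied to networks by El Rouayheb and Soljanin [5].

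Later work analyses the secrecy of linear schemes through relative generalized rank weights [6], relative generalized matrix weights [8] and $q$-polymatroids [10], and extends the construction to several uses of the network [9]. In particular, Martínez-Peñas and Matsumoto [8] found optimal *$F$-linear* schemes for *noiseless* networks at every packet length. For arbitrary encoders, the only earlier proof of part 3 that I know is the original one, which analyses the equality case of an entropy bound.

### What is new

The new idea is to prove part 3 by transposing the scheme. The step that makes this possible, Lemma 2, has two precedents.

- For linear coset schemes, it is implicit in the description of secrecy by the rank distance of dual codes [6, 8].
- Yang and Honold [11, Theorem 3.2] proved its analogue for uniform distributions: for $\mu\le\min\{m,n\}$, if $BX$ is uniform for every $\mu\times n$ matrix $B$ of rank $\mu$, then $X^T$ has the corresponding property. Our averaging over hyperplanes is the standard finite-field Cramér–Wold argument, which they use for $\mu=1$.

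We need the statement for arbitrary distributions, and give a one-identity proof for all $\mu$. To my knowledge, the resulting exact converse for $m<n$, valid for all randomized encoders, is also new.

The other ingredients are known, and we prove them in full. Lemma 1 appears in [1] for deterministic encoders and in [7, 9] in general. Lemma 3 is Singleton's puncturing argument, as used for ramp secret sharing. The construction is that of [1]. It is an analogue of Shamir's scheme [15] using the codes of Delsarte, Gabidulin and Roth [12–14].

## 2. The proof

### Transposition preserves admissibility

**Lemma 1.** *Property (R) holds if and only if $\operatorname{rank}(x-x')>d$ for all codewords $x,x'$ of distinct messages.*

*Proof.* If $Ax+Z=Ax'+Z'$ with $A,Z,Z'$ as in (R), then $A(x-x')$ has rank at most $2t$. Since $\dim\ker A\le\rho$, we get $\operatorname{rank}(x-x')\le 2t+\rho$.

Conversely, suppose $\operatorname{rank}(x-x')\le 2t+\rho$. Write $x-x'$ as a sum of at most $2t+\rho$ matrices of rank one, and group them as
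$$x-x'=U+Z'-Z,\qquad \operatorname{rank}U\le\rho,\quad \operatorname{rank}Z\le t,\quad\operatorname{rank}Z'\le t.$$
Choose $A\in F^{n\times n}$ whose kernel is the column space of $U$. Then $Ax+AZ=Ax'+AZ'$, which violates (R). ∎

**Lemma 2.** *If $(X_s)$ satisfies (S), then so does the $m\times n$ scheme $(X_s^T)$.*

*Proof.* Fix $C\in F^{m\times\mu}$ and $y\in F^{n\times\mu}$. We must show that $\Pr[X_sC=y]$ does not depend on $s$.

Let $B$ be uniform in $F^{\mu\times n}$ and independent of $X_s$. For any nonzero $N\in F^{n\times\mu}$, the trace $\operatorname{tr}(BN)=\sum_{i,j}B_{ij}N_{ji}$ is a nonzero linear form in $B$, so it vanishes with probability $1/q$. Hence
$$\Pr\bigl[\operatorname{tr}\bigl(B(X_sC-y)\bigr)=0\bigr]=\frac1q+\Bigl(1-\frac1q\Bigr)\Pr[X_sC=y]. \tag{2}$$
For each fixed $B$, the event on the left is determined by $BX_s$. By (S), the left side does not depend on $s$, so neither does the right. ∎

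### The upper bound

**Lemma 3.** *An admissible $n\times m$ scheme has at most $q^{m(n-D)^+}$ messages.*

*Proof.* Split the $n$ rows into a top block of at most $\mu$ rows, a middle block of exactly $(n-D)^+$ rows, and a bottom block of at most $d$ rows.

By (S), the top block has the same distribution for every message. So we can choose one codeword for each message, all with the same top block. If two of these also had the same middle block, their difference would have rank at most $d$, contrary to Lemma 1. Their middle blocks are therefore distinct, and there are only $q^{m(n-D)^+}$ possible middle blocks. ∎

### The construction

Let $K=\mathbb F_{q^m}$. Fix an $F$-basis of $K$, and use it to identify elements of $K$ with rows of length $m$. This identifies $K^n$ with $F^{n\times m}$. All ranks are taken over $F$.

**Lemma 4.** *Let $\mu\le n$, and let $E:K^\mu\times K^k\to F^{n\times m}$ be an $F$-linear map such that*

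- (a) *$\operatorname{rank}E(r,s)>d$ whenever $s\neq0$;*
- (b) *$\operatorname{rank}E(r,0)>n-\mu$ whenever $r\ne0$.*

*If $R$ is uniform in $K^\mu$, then the scheme $X_s=E(R,s)$, $s\in K^k$, is admissible.*

*Proof.* Property (R) follows from (a), linearity and Lemma 1.

For (S) we may assume $\operatorname{rank}B=\mu$, because every $\mu\times n$ matrix has the form $PB$ with $B\in F^{\mu\times n}$ of rank $\mu$. If $BE(r,0)=0$, the columns of $E(r,0)$ lie in the $(n-\mu)$-dimensional space $\ker B$, so $r=0$ by (b). Thus $r\mapsto BE(r,0)$ is an injection from $K^\mu$ to $F^{\mu\times m}$. These sets have the same size, so it is a bijection. Hence
$$BX_s=BE(R,0)+BE(0,s)$$
is uniform for every $s$. ∎

### Proof of the Theorem

Transposition preserves rank. So by Lemmas 1 and 2, it turns an admissible $n\times m$ scheme into an admissible $m\times n$ scheme with the same messages. The claimed number of messages is also symmetric in $m$ and $n$. We may therefore assume $m\ge n$.

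Lemma 3 now gives the upper bound. If $n\le D$, a scheme with one message attains it.

Otherwise, put $k=n-D$ and choose $g_1,\dots,g_n\in K$ linearly independent over $F$. For $a=(a_0,\dots,a_{\mu+k-1})=(r,s)\in K^\mu\times K^k$, define
$$f_a(z)=\sum_i a_iz^{q^i},\qquad E(a)=\text{the matrix with rows } f_a(g_1),\dots,f_a(g_n).$$
Both $E$ and each map $f_a:K\to K$ are $F$-linear.

Suppose $a\neq0$ and $a_i=0$ for all $i\ge\ell$. Then $f_a$ is a nonzero polynomial of degree less than $q^\ell$, so its kernel has dimension less than $\ell$. The row space of $E(a)$ is the image under $f_a$ of an $n$-dimensional space, so
$$\operatorname{rank}E(a)>n-\ell.$$
Taking $\ell=\mu+k=n-d$ gives (a), and taking $\ell=\mu$ gives (b). Lemma 4 yields an admissible scheme with $q^{m(n-D)}$ messages. ∎

## 3. Arbitrary MRD codes

The proof of the Theorem is complete. Silva and Kschischang state their constructive results for arbitrary maximum-rank-distance (MRD) codes, and we check that these forms follow as well. For $m\ge n$, a $K$-linear code of dimension $\ell\ge 1$ in $K^n$ is MRD when the least rank of a nonzero codeword is $n-\ell+1$.

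**Nested codes** ([1, Theorem 11]). Let $m\ge n$ and $k\le n-D$. Let $E$ be a $K$-linear isomorphism from $K^\mu\times K^k$ onto an MRD code, such that $E(K^\mu\times\{0\})$ is also MRD. The first MRD condition gives (a), since $n-\mu-k\ge d$. The second gives (b). Lemma 4 shows that the scheme is admissible.

**Noiseless coset coding** ([1, Theorem 7]). Let $d=0$ and $0<\mu<n$, and let $\mathcal C\subseteq K^n$ be a $K$-linear code of dimension $\mu$. The messages are the cosets of $\mathcal C$, and the source sends a uniform element of the chosen coset. We claim that this scheme is secure under $\mu$ observations if and only if $m\ge n$ and $\mathcal C$ is MRD.

Sufficiency is the preceding paragraph with $E$ mapping onto $K^n$. It implies secrecy under fewer observations too.

For necessity, part 3 of the Corollary gives $m\ge n$. Let $B\in F^{\mu\times n}$ have rank $\mu$. By (S), all cosets of $\mathcal C$ have the same image under $B$, which must then be all of $F^{\mu\times m}$. By counting, $B$ is injective on $\mathcal C$. Every matrix of rank at most $n-\mu$ is annihilated by some such $B$, so $\mathcal C$ contains no nonzero matrix of rank at most $n-\mu$. By dimension, it contains a nonzero word whose first $\mu-1$ rows vanish. Its least nonzero rank is therefore $n-\mu+1$.

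## 4. Comparison with the earlier proof

The converse in [1, Theorem 12] has five steps.

1. Exchange errors for erasures for randomized encoders, by a case analysis [1, Theorem 3].
2. Bound the rate by a chain of entropy relations.
3. Apply the equality case to all pairs of receiver and wiretap matrices with nested row spaces. Deduce that the codewords of each *single* message have mutual rank distance greater than $n-\mu$.
4. Apply the equality case again to show that the received matrix is uniform. Deduce that some message has at least $q^{m\mu}$ codewords.
5. Apply the rank-metric Singleton bound to the codewords of that message.

Step 1 can already be replaced by the known Lemma 1, and step 2 by the pigeonhole argument of Lemma 3. The main simplification is that **identity (2) replaces steps 3–5**. We need no equality case and no information about the structure of an optimal scheme. This is also why the result is stronger: steps 3–5 apply only at rate exactly $n-D$, whereas transposition applies at every rate. For example, (1) shows that no information can be sent when $m\le D$, however large $n$ is.

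For achievability, [1] proves secrecy through a rank criterion for stacked parity-check matrices, a mutual-information bound, and two propositions that pass to generator matrices (Theorem 5, Lemma 6 and Propositions 8–9 there). Here these are replaced by the bijection in Lemma 4. Section 2 invokes no result from coding theory or information theory.

## References

1. D. Silva and F. R. Kschischang, Universal secure network coding via rank-metric codes, *IEEE Trans. Inf. Theory* 57 (2011). arXiv:0809.3546.
2. D. Silva and F. R. Kschischang, Universal secure error-correcting schemes for network coding, *Proc. IEEE ISIT*, 2010. arXiv:1001.3387.
3. N. Cai and R. W. Yeung, Secure network coding, *Proc. IEEE ISIT*, 2002.
4. L. H. Ozarow and A. D. Wyner, Wire-tap channel II, *AT&T Bell Labs. Tech. J.* 63 (1984).
5. S. El Rouayheb and E. Soljanin, On wiretap networks II, *Proc. IEEE ISIT*, 2007.
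6. J. Kurihara, R. Matsumoto and T. Uyematsu, Relative generalized rank weight of linear codes and its applications to network coding, *IEEE Trans. Inf. Theory* 61 (2015). arXiv:1301.5482.
7. U. Martínez-Peñas, On the similarities between generalized rank and Hamming weights and their applications to network coding, *IEEE Trans. Inf. Theory* 62 (2016).
8. U. Martínez-Peñas and R. Matsumoto, Relative generalized matrix weights of matrix codes for universal security on wire-tap networks, *IEEE Trans. Inf. Theory* 64 (2018). arXiv:1612.01888.
9. U. Martínez-Peñas and F. R. Kschischang, Reliable and secure multishot network coding using linearized Reed–Solomon codes, *IEEE Trans. Inf. Theory* 65 (2019). arXiv:1805.03789.
10. E. Byrne, J. V. Dinesen, R. Freij-Hollanti and C. Hollanti, A $q$-polymatroid framework for information leakage in secure linear network coding, 2026. arXiv:2601.07567.
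11. S. Yang and T. Honold, Good random matrices over finite fields, *Adv. Math. Commun.* 6 (2012). arXiv:1008.3408.
12. P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, *J. Combin. Theory Ser. A* 25 (1978).
13. E. M. Gabidulin, Theory of codes with maximum rank distance, *Probl. Inf. Transm.* 21 (1985).
14. R. M. Roth, Maximum-rank array codes and their application to crisscross error correction, *IEEE Trans. Inf. Theory* 37 (1991).
15. A. Shamir, How to share a secret, *Commun. ACM* 22 (1979).
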